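\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand\reg{\operatorname{reg}}
\newcommand\codim{\operatorname{codim}}
\newcommand\length{\operatorname{length}}
\newcommand\gr{\operatorname{gr}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\PP{{\mathbb P}}
\newcommand\cO{{\mathcal O}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cK{{\mathcal K}}
\newcommand\fm{{\mathfrak m}}

\begin{document}

\title[THE EISENBUD--GOTO INEQUALITY]
{THE EISENBUD--GOTO INEQUALITY HOLDS ASYMPTOTICALLY ON EVERY
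PROJECTIVE VARIETY}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Eisenbud--Goto inequality $\reg X\leq\deg X-\codim X+1$ is known
to fail for singular varieties. We show that it is nevertheless true
asymptotically on every projective variety, whatever its singularities
and in any characteristic: if $D$ is an ample divisor on $X$ and $m$ is
large, the inequality holds for all embeddings of $X$ by linear
subsystems of $|mD|$, however incomplete. In dimension $n\geq2$ the
largest regularity of these embeddings falls short of their degree $d$
by a term of exact order $d^{1-1/n}$.

If $X$ is Cohen--Macaulay outside a finite set, for instance if $X$ is
any surface, the inequality holds for all very ample subsystems of all
sufficiently ample divisors. A variety of Picard number one can violate
it only in embeddings of bounded degree.
\end{abstract}

\maketitle

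\section{Introduction}

Let $k$ be an algebraically closed field and let $X\subset\PP^r_k$ be a
non-degenerate projective variety. The Castelnuovo--Mumford regularity
$\reg X$ bounds the degrees of the equations of $X$ and of all their
syzygies. Eisenbud and Goto \cite{EG} conjectured that
\begin{equation}\label{EG}
 \reg X\leq\deg X-\codim X+1 .
\end{equation}
This holds for arithmetically Cohen--Macaulay varieties \cite{EG}, for
curves \cite{GLP} and for smooth surfaces in characteristic zero
\cite{L}. For smooth complex varieties of any dimension, bounds which
are larger by a factor of at most about $\dim X+1$ are given in
\cite{BM}, \cite{BEL} and \cite{KJP}. For singular varieties the
conjecture is false. McCullough and Peeva \cite{MP} showed that the
regularity is not bounded by any polynomial in the degree. Further
counterexamples are due to Choe \cite{C}, and Han and Kwak \cite{HK}
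found surfaces among them.

A natural way to study \eqref{EG} is to view $X$ as a projection of a
better understood variety. Brodmann and Schenzel \cite{BS} described
from this point of view the varieties of degree $\codim X+2$ which are
not arithmetically normal. Kwak and E.~Park \cite{KEP}, and later
Brodmann, Lee, Park and Schenzel \cite{BLPS}, bounded the regularity of
projections of varieties with many linear syzygies; in \cite{BLPS} the
inequality \eqref{EG} is proved for almost non-singular projections
from $\PP^{r'}_k$ to $\PP^r_k$ of varieties with the property
$N_{2,p}$, where $p\geq\max\{2,r'-r+1\}$. These results require a small
center of projection. For the $m$-th Veronese embedding of $\PP^n_k$
with $n\geq2$ they allow centers whose dimension is linear in $m$
(cf.~\cite{OP}), whereas the center of an isomorphic projection can
have dimension of order $m^n$.

In this paper we allow all centers and all singularities. Given a
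projective variety $X$, a Cartier divisor $H$ and a very ample subspace
$V\subset H^0(X,\cO_X(H))$ of dimension $r+1$, we write
$X_V\subset\PP^r_k$ for the corresponding embedded variety.

\begin{theorem}\label{T1}
Let $X$ be a projective variety over $k$ and let $D$ be an ample
divisor on $X$. Then there is an integer $m_0$ such that
\[
 \reg X_V\leq\deg X_V-\codim X_V+1
\]
for all $m\geq m_0$ and all very ample subspaces
$V\subset H^0(X,\cO_X(mD))$.
\end{theorem}

The point is that $m_0$ does not depend on $V$. The theorem applies in
particular to the varieties underlying the counterexamples just
mentioned. For curves it is contained in \cite{GLP}. In higher
dimension it is a special case of the following result, in which
$N^1(X)_{\mathbb R}$ denotes the space of numerical classes of real
Cartier divisors.

\begin{theorem}\label{T2}
Let $X$ be a projective variety of dimension $n\geq2$ and let
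$\mathcal C\subset N^1(X)_{\mathbb R}$ be a closed cone whose non-zero
elements are ample. Then there are $\varepsilon>0$ and $d_0$ such that
every embedding $X_V$ of degree $d\geq d_0$ with hyperplane class in
$\mathcal C$ satisfies
\[
 \reg X_V\leq d-\codim X_V-\varepsilon\,d^{\,1-1/n}.
\]
In particular, if $X$ has Picard number one, the embeddings of $X$
which violate \eqref{EG} have bounded degree.
\end{theorem}

The cone $\mathcal C$ is needed only to control the
non-Cohen--Macaulay locus.

\begin{theorem}\label{T3}
Let $X$ be a projective variety which is Cohen--Macaulay outside a
finite set, for example any surface or any normal threefold. Then there
is an ample divisor $H_0$ such that \eqref{EG} holds for $X_V$ whenever
$H-H_0$ is nef and $V\subset H^0(X,\cO_X(H))$ is very ample.
\end{theorem}

For the proofs see Theorem~\ref{main} and the end of
Section~\ref{S6}. The complete linear systems in these theorems give
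embeddings of bounded regularity. For subsystems, on the other hand,
there is very little room in \eqref{EG}. On every variety, both the
leading term and the exponent $1-1/n$ in Theorem~\ref{T2} are optimal
(cf.~Example~\ref{sharp}):

\begin{theorem}\label{T4}
Let $X$ be a projective variety of dimension $n\geq2$ and let $A$ be a
very ample divisor. Let $\varrho(m)$ be the largest value of $\reg X_V$
for very ample $V\subset H^0(X,\cO_X(mA))$. Then there is an
$\varepsilon>0$ such that, for all large $m$,
\[
 (m-1)^n(A^n)\leq\varrho(m)\leq m^n(A^n)-\varepsilon m^{n-1}.
\]
\end{theorem}

Our constants depend on $X$ and are not made explicit. So these results
do not settle the conjecture for all embeddings of smooth varieties.

The paper is organized as follows. In Section~\ref{S2} we collect some
vanishing and boundedness statements. In Section~\ref{S3} we bound the
regularity of an arbitrary variety in terms of the module $\Gamma$ of
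twisted sections of an auxiliary divisor $L$. The use of an auxiliary
divisor together with the Eagon--Northcott complex goes back to Gruson,
Lazarsfeld and Peskine \cite{GLP}, and the idea of proving normality by
means of a base point free system of elements of the conductor is due
to Mumford (cf.~\cite{BM}). General relations of a module are used for
regularity bounds by Chardin, Fall and Nagel \cite{CFN}. Here we choose
the relations degree by degree, as few as possible in high degrees. The
resulting bound depends only on the quotients of $\Gamma$ by the ideals
of the points of $X$.

In Section~\ref{S4} we divide $\Gamma$ by $n+1$ general linear forms
through a point of $X$. This accounts for the term $\deg X$, up to an
error caused by the non-Cohen--Macaulay locus. In Section~\ref{S5} we
show that the remaining linear forms lower the bound by the codimension
and by a further term which exceeds that error. Section~\ref{S6}
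combines these estimates, and Section~\ref{S7} contains examples.

\section{Preliminaries}\label{S2}

\begin{notation}\label{not}
A) Varieties are reduced and irreducible, points are closed, and
divisors on $X$ are Cartier divisors. We fix a projective variety $X$
of dimension $n$, a very ample divisor $A$ on $X$ and a norm
$\|\cdot\|$ on $N^1(X)_{\mathbb R}$. We write $H^q(D)$ for
$H^q(X,\cO_X(D))$ and $h^q(D)$ for its dimension.

B) Embed $X$ in some $\PP^N_k$ and consider the deficiency sheaves
\[
 \omega^q:=\mathcal{E}xt^{N-q}_{\PP^N}(\cO_X,\omega_{\PP^N}),
 \qquad 0\leq q\leq n .
\]
Thus $\omega:=\omega^n$ is the dualizing sheaf, and $H^n(-D)$ is dual
to $H^0(\omega(D))$ for every divisor $D$. For $q<n$ the sheaf
$\omega^q$ is supported on the non-Cohen--Macaulay locus of $X$. Let
$\delta$ be the dimension of this locus, with $\delta:=0$ if it is
empty. As $X$ is Cohen--Macaulay in codimension one, we have
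$\delta\leq n-2$ if $n\geq2$.
\end{notation}

\begin{reminder}\label{regrem}
(cf.~\cite[Chapter 4]{E2}) A) A coherent sheaf $\mathcal M$ on
$\PP^r_k$ is $s$-regular if $H^q(\mathcal M(s-q))=0$ for all $q>0$. In
this case the graded module $\bigoplus_{j\geq s}H^0(\mathcal M(j))$ is
generated in degree $s$ and has a linear free resolution.

B) The regularity of $X\subset\PP^r_k$ is that of its ideal sheaf. If
$s\geq0$, if $\cO_X$ is $s$-regular and if every section of $\cO_X(s)$
is the restriction of a form of degree $s$, then $\reg X\leq s+1$.
\end{reminder}

\begin{reminder}\label{fujita}
A) Fujita's vanishing theorem \cite{F}, which holds in any
characteristic, says that for each coherent sheaf $\mathcal M$ on $X$
there is an integer $a$ such that $H^q(\mathcal M(D))=0$ for all $q>0$
whenever $D-aA$ is nef. Using also Reminder~\ref{regrem}~A), we may fix
$a\geq1$ such that, whenever $D-aA$ is nef, $\cO_X(D)$ is globally
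generated and the sheaves $\cO_X(D),\omega^0(D),\dots,\omega^n(D)$ have
no higher cohomology. We call such divisors $D$ \emph{positive}.

B) If $D$ is positive, duality gives
$h^q(-D)=h^0(\omega^q(D))=\chi(\omega^q(D))$. For any coherent sheaf
$\mathcal M$, the number $\chi(\mathcal M(D))$ is a polynomial function
of the numerical class of $D$, of degree at most the dimension of the
support of $\mathcal M$ (cf.~\cite{K}). So there is a constant $C$ such
that
\begin{equation}\label{neg}
 h^q(-D)\leq C\,\|D\|^{\delta}
 \quad\text{for all positive $D$ and all $q<n$.}
\end{equation}
\end{reminder}

Apart from \eqref{neg} and the choice of $a$, the singularities of $X$
will enter only through the following bound on Koszul homology. We
write $\gr\cO_{X,x}$ for the associated graded ring with respect to the
maximal ideal $\fm_x$.

\begin{lemma}\label{local}
There is a constant $b$ with the following property. If $x\in X$ and if
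the classes of $u_1,\dots,u_n\in\fm_x$ in $\fm_x/\fm_x^2$ form a system
of parameters $\bar u$ of $\gr\cO_{X,x}$, then
\[
 \sum_p\length H_p(u_1,\dots,u_n;\cO_{X,x})\leq b .
\]
\end{lemma}

\begin{proof}
By the spectral sequence of the $\fm_x$-adically filtered Koszul
complex (cf.~\cite[Chapter IV, A]{Se}) it suffices to bound the lengths
of the modules $H_p(\bar u;\gr\cO_{X,x})$.

Let $Y\subset X$ be a subvariety and let $\mathcal G$ be the associated
graded algebra of $\cO_{Y\times X}$ with respect to the ideal of the
graph of $Y\hookrightarrow X$. After replacing $Y$ by a dense open
subset, $\mathcal G$ is flat over $Y$, and then its fibre at $x\in Y$
is $\gr\cO_{X,x}$. By noetherian induction it suffices to treat the
points of this open subset. The pairs $(x,\bar u)$ with $x\in Y$ form
an open subset $T$ of a vector bundle over $Y$. Over any subvariety
$T'\subset T$, the Koszul complex of the universal sequence $\bar u$ on
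the pull-back of $\mathcal G$ is a bounded complex of flat
$\cO_{T'}$-modules with coherent homology. On a dense open subset of
$T'$ this homology is locally free and therefore commutes with base
change. By noetherian induction on $T$, only finitely many lengths
occur.
\end{proof}

\section{Bounding the Regularity by Minors}\label{S3}

In this section $V\subset H^0(H)$ is any very ample subspace, and we
identify $X$ with $X_V$. Put $S:=\Sym V$. For $x\in X$ let
$V_x\subset V$ be the space of sections vanishing at $x$, so that
$V_xS$ is the ideal of the point $x$.

\begin{proposition}\label{minors}
Let $L$ be a divisor such that $\cO_X(L)$ is globally generated. Assume
that the divisors
\[
 L+qH\quad(q\geq0)\qquad\text{and}\qquad qH-iL\quad(q\geq1,\ 0\leq i<n)
\]
have no higher cohomology. Put $\Gamma_j:=H^0(L+jH)$ for $j\geq0$,
$\Gamma_j:=0$ for $j<0$, and
\[
 c_j:=\max_{x\in X}\ \dim_k\bigl(\Gamma_j/V_x\Gamma_{j-1}\bigr)-1 .
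\]
Then
\[
 \reg X_V\leq c_0+c_1+\dots+c_n+n^2+n+2 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the relations at a point.} The sheaf $\cO_X(L)$ is
$n$-regular. So the $S$-module $\Gamma=\bigoplus_j\Gamma_j$ is
generated in degrees $\leq n$, and $\Gamma_{\geq n}$ has a linear
presentation. For $x\in X$ write $S/V_xS=k[z]$. The module
$\Gamma_{\geq n}/V_x\Gamma_{\geq n}$ is linearly presented over $k[z]$,
hence a direct sum of copies of $k[z](-n)$ and $k(-n)$. There is
exactly one free summand, since $\cO_X(L)$ is invertible. Therefore
\begin{equation}\label{top}
 \dim_k\Gamma_{n+1}/V_x\Gamma_n=1 .
\end{equation}

Let $R$ be the kernel of the surjection
$F:=\bigoplus_{j=0}^n\Gamma_j\otimes_kS(-j)\to\Gamma$. On $X$ we
obtain an exact sequence of vector bundles
\begin{equation}\label{KF}
 0\to\cK\to\cF:=\bigoplus_{j=0}^n\Gamma_j\otimes_k\cO_X(-jH)
 \to\cO_X(L)\to0 .
\end{equation}
Let $g$ be the rank of $\cF$ and put $f:=\sum_{j=0}^nj\dim_k\Gamma_j$.
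Then $\cK$ has rank $g-1$ and $\det\cK=\cO_X(-fH-L)$.

Each element of $R_t$ defines a map $\cO_X(-tH)\to\cK$. Let $R_t(x)$ be
the subspace of the fibre $\cK(x)$ spanned by the images of these maps.
Clearly $R_0(x)=0$ and $R_t(x)\subset R_{t+1}(x)$. Now $(F/V_xF)_t$ is
identified with the sum of the summands $\Gamma_j$ of $\cF(x)$ with
$j\leq t$, and its quotient by $R_t(x)$ is
$\Gamma_t/V_x\Gamma_{t-1}$. So $R_{n+1}(x)=\cK(x)$ by \eqref{top}, and
for $0\leq t\leq n$ we have
\[
 \beta_t:=n+\max_{x\in X}\dim_k\cK(x)/R_t(x)
 =n+c_t+\sum_{t<j\leq n}\dim_k\Gamma_j .
\]
Observe that $g-1+n=\beta_0\geq\beta_1\geq\dots\geq\beta_n$. Put
$\beta_{n+1}:=0$.

\emph{Step 2: the choice of relations.} For $t=1,\dots,n+1$ choose
$\beta_{t-1}-\beta_t$ general elements of $R_t$. Exactly $\beta_t$ of
the chosen elements have degree $>t$. If $t_1,\dots,t_{g-1+n}$ are
their degrees, it follows that
\begin{equation}\label{sum}
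 \sum_\nu t_\nu=\sum_{t=0}^n\beta_t=f+c_0+\dots+c_n+n(n+1).
\end{equation}
We claim that the resulting map
$\cE:=\bigoplus_\nu\cO_X(-t_\nu H)\to\cK$ is surjective.

Consider the pairs $(x,\Lambda)$, where $x\in X$ and $\Lambda$ is a
hyperplane of $\cK(x)$. For $0\leq t\leq n$ let $Y_t$ be the locally
closed set of pairs for which $\Lambda$ contains $R_t(x)$ but not
$R_{t+1}(x)$. Every pair lies in some $Y_t$, and
$\dim Y_t\leq\beta_t-1$ by the definition of $\beta_t$. For a fixed
pair in $Y_t$, the requirement that $\cE(x)$ be mapped into $\Lambda$
imposes a non-trivial linear condition on each of the $\beta_t$ chosen
elements of degree $>t$. As $\beta_t>\dim Y_t$, a general choice meets
this requirement for no pair. This proves the claim.

\emph{Step 3: the Eagon--Northcott complex.} Put
$s:=c_0+\dots+c_n+n(n+1)+1$. The Eagon--Northcott complex of the
surjection $\cE\to\cK$ is exact (cf.~\cite[Appendix A2]{E1}). After
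twisting it by $L+(f+s)H$ we get an exact sequence
\begin{gather*}
 0\to\mathcal C_n\to\dots\to\mathcal C_1\to\mathcal C_0\to\cO_X(sH)\to0,\\
 \mathcal C_p=\textstyle\bigwedge^{g-1+p}\cE\otimes D_p(\cK^*)
 \otimes\cO_X(L+(f+s)H),
\end{gather*}
where $D_p$ denotes the $p$-th divided power. By \eqref{sum}, each
$\mathcal C_p$ is a direct sum of bundles $D_p(\cK^*)(L+qH)$ with
$q\geq1$.

We show by induction on $p$ that $D_p(\cK^*)((1-i)L+qH)$ has no higher
cohomology if $q\geq1$, $i\geq0$ and $i+p\leq n$. The same statement
for $D_p(\cF^*)$ holds by hypothesis, as $D_p(\cF^*)$ is a direct sum
of sheaves $\cO_X(jH)$ with $j\geq0$. By \eqref{KF}, the kernel of the
surjection $D_p(\cF^*)\to D_p(\cK^*)$ has a filtration with quotients
$D_{p-i'}(\cK^*)(-i'L)$, $1\leq i'\leq p$. This gives the inductive
step. So no $\mathcal C_p$ has higher cohomology, and
$H^0(\mathcal C_0)\to H^0(sH)$ is surjective.

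\emph{Step 4: the image consists of polynomials.} A summand of
$\mathcal C_0$ corresponds to $g-1$ of the chosen relations, say
$\rho_1,\dots,\rho_{g-1}$. It has the form $\cO_X(L+qH)$ with $q\geq1$,
and it is mapped to $\cO_X(sH)$ by a twist of a homomorphism
$\varphi:\cO_X(L)\to\cO_X((s-q)H)$. The composition of $\varphi$ with
$\cF\to\cO_X(L)$ is, up to sign,
\[
 v\mapsto v\wedge\rho_1\wedge\dots\wedge\rho_{g-1}.
\]
It sends the basis elements of $F$ to the signed maximal minors of the
$g\times(g-1)$ matrix over $S$ with columns $\rho_1,\dots,\rho_{g-1}$.
Thus $\varphi$ maps a set of generators of $\Gamma$, and hence all of
$\Gamma$, into the image of $S$. In particular this applies to
$\Gamma_q=H^0(L+qH)$.

Consequently $S_s\to H^0(sH)$ is surjective. Moreover $\cO_X$ is
$s$-regular, because $s\geq n+1$. By Reminder~\ref{regrem}~B) we get
$\reg X_V\leq s+1$.
\end{proof}

\section{General Linear Forms through a Point}\label{S4}

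It remains to estimate the numbers $c_j$ for a suitable divisor $L$.
The following conventions apply in this section and the next.

\begin{convention}\label{conv}
A) Let $n\geq2$. Let $m$ be a positive integer and $H$ a divisor such
that
\[
 H-mA\ \text{is nef}\qquad\text{and}\qquad
 \eta:=\|H\|^\delta\leq m^{n-1}.
\]
We always assume that $m$ is larger than a bound which depends only on
the data fixed in Notation~\ref{not}. Likewise, $O(\eta)$ denotes a
number of absolute value at most $C\eta$, where $C$ depends only on
these data. As $m(A^n)\leq(H\cdot A^{n-1})$, the number $m$ is at most
a constant multiple of $\|H\|$. In particular we may assume
$\eta\geq1$.

B) Let $V\subset H^0(H)$ be very ample, and put $d:=\deg X_V=(H^n)$ and
$e:=\codim X_V$. We have $e\geq2$. Indeed $d\geq m^n$, so that $X_V$ is
not a linear space, and a hypersurface of degree $d$ would have
$h^n(\cO_X)=\binom{d-1}{n+1}$, which is impossible for large $m$.

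C) We put
\[
 t:=2(n+1)^{4n},\qquad l:=\lfloor m/2t\rfloor,\qquad L:=lA,\qquad
 \Gamma_j:=H^0(L+jH).
\]
The divisors $L$ and $H-nL$ are positive. So $\Gamma_j=0$ for $j<0$,
and the hypotheses of Proposition~\ref{minors} are satisfied.

D) We fix a point $x\in X$ and choose general sections
$u_0,\dots,u_n\in V_x$. Let $U$ be their span, so that
$\dim_kV_x/U=e-1$. For a divisor $D$ we put
\[
 G(D):=H^0(D)/U\cdot H^0(D-H).
\]
\end{convention}

\begin{lemma}\label{koszul}
Let $D=jH+iA$, where $0\leq j\leq n$ and either $i=0$ or
$a\leq i\leq m-a$.
\begin{itemize}
\item[(a)] The homology of the Koszul complex
$\bigwedge^\bullet U\otimes H^0(D-\bullet H)$ in positive degrees has
dimension $O(\eta)$.
\item[(b)] There are a subspace $N(D)\subset H^n(D-(n+1)H)$, a quotient
$\bar G(D)$ of $G(D)$ by a subspace of dimension $O(\eta)$, and a
linear map
\[
 \partial:N(D)\to\bar G(D)
\]
whose kernel and cokernel have dimension $O(\eta)$. For two such
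divisors $D$ and $D'$ these data are compatible with multiplication by
the elements of $H^0(D'-D)$.
\end{itemize}
\end{lemma}

\begin{proof}
As $V$ is very ample, $V_x$ generates the sheaf $\fm_x(H)$. Hence $x$
is the only common zero of $u_0,\dots,u_n$, and $u_1,\dots,u_n$ satisfy
the hypothesis of Lemma~\ref{local}. So the homology sheaves of the
Koszul complex $\bigwedge^\bullet U\otimes\cO_X(D-\bullet H)$ are
supported at $x$ and have total length at most $2b$. Therefore the
spectral sequence
\[
 E_1^{-p,q}=\textstyle\bigwedge^pU\otimes H^q(D-pH),\qquad
 0\leq p\leq n+1,\quad 0\leq q\leq n,
\]
which converges to the hypercohomology of this complex, has an
$E_\infty$-term of total dimension at most $2b$.

Each divisor $D-pH$ is zero, positive, or the negative of a positive
divisor whose norm is at most a constant multiple of $\|H\|$. By
\eqref{neg}, the rows $0<q<n$ thus have total dimension $O(\eta)$.

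The homology in (a) is $E_2^{-p,0}$, and $E_2^{0,0}=G(D)$. From the
second page on, no differential leaves the position $(-p,0)$, and those
which arrive there come from the positions $(-p-q-1,q)$ with
$1\leq q\leq n-p$. For $p\geq1$ these all lie in the rows $0<q<n$,
which proves (a). For (b) we take
\[
 N(D):=E_{n+1}^{-n-1,n},\qquad\bar G(D):=E_{n+1}^{0,0},\qquad
 \partial:=d_{n+1}.
\]
The kernel and cokernel of $\partial$ belong to the $E_\infty$-term.
Multiplication by a section of $D'-D$ is a morphism of complexes and so
induces a morphism of spectral sequences.
\end{proof}

\begin{corollary}\label{hvector}
\begin{itemize}
\item[(a)] There are integers $h_0,\dots,h_n$, independent of $x$, such
that $h_0+\dots+h_n=d$ and $\dim_kG(L+jH)=h_j+O(\eta)$ for
$0\leq j\leq n$.
\item[(b)] If $0\leq i\leq m/2$ and if $s_0,\dots,s_n\in H^0(iA)$
satisfy $\sum_\alpha s_\alpha u_\alpha=0$, then $s_0=\dots=s_n=0$.
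\end{itemize}
\end{corollary}

\begin{proof}
(a): Put $h_j:=\sum_p(-1)^p\binom{n+1}{p}\dim_k\Gamma_{j-p}$. The
estimate follows from Lemma~\ref{koszul}~(a). Moreover
\[
 h_0+\dots+h_n=\sum_{p=0}^n(-1)^p\binom np\dim_k\Gamma_{n-p}.
\]
As $\dim_k\Gamma_j=\chi(\cO_X(L+jH))$ for $j\geq0$, this is the $n$-th
difference of a polynomial in $j$ with leading term $dj^n/n!$. So it
equals $d$.

(b): Suppose that $(s_0,\dots,s_n)\neq0$. Multiplying by
$H^0((m-a-i)A)$, we get at least $(m/3)^n/n!$ linearly independent
elements in the kernel of
\[
 U\otimes H^0((m-a)A)\to H^0(H+(m-a)A).
\]
Since $H^0((m-a)A-H)=0$, this kernel is the first Koszul homology for
$D=H+(m-a)A$, and so has dimension $O(\eta)$. As $\eta\leq m^{n-1}$,
this is impossible for large $m$.
\end{proof}

\section{The Remaining Linear Forms}\label{S5}

Let $\gamma_j$ be the dimension of the image of $V_x\Gamma_{j-1}$ in
$G(L+jH)=\Gamma_j/U\Gamma_{j-1}$. By Corollary~\ref{hvector}~(a),
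\begin{equation}\label{cj}
 \dim_k\Gamma_j/V_x\Gamma_{j-1}=h_j-\gamma_j+O(\eta)
 \qquad(0\leq j\leq n).
\end{equation}
Our aim is to bound $\gamma_1$ and $\gamma_2$ from below. Let
$\tilde X$ denote the normalization of $X$.

\begin{proposition}\label{first}
We have
\[
 \text{\rm(a)}\quad\gamma_1\geq\frac{l^{n-1}}{(n-1)!},\qquad\qquad
 \text{\rm(b)}\quad\gamma_1\geq\Bigl(1-\frac1t\Bigr)(e-1).
\]
\end{proposition}

\begin{proof}
(a): As $e\geq2$, there is a section $v\in V_x\setminus U$. Let
$J:=\{\sigma\in\Gamma_0\mid\sigma v\in U\Gamma_0\}$, so that
$\gamma_1\geq\dim_k\Gamma_0/J$. We claim that all elements of $J$
vanish on one subvariety $Z\subset X$ of dimension $n-1$. This
suffices, because the restriction of $\Gamma_0=H^0(lA)$ to $Z$ has
dimension at least $\binom{l+n-1}{n-1}$.

We may assume $J\neq0$. Let $\sigma,\sigma'\in J$ be non-zero and write
$\sigma v=\sum s_\alpha u_\alpha$ and $\sigma'v=\sum s'_\alpha u_\alpha$
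with $s_\alpha,s'_\alpha\in\Gamma_0$. Then
$\sum(\sigma's_\alpha-\sigma s'_\alpha)u_\alpha=0$. As $2l\leq m/2$,
Corollary~\ref{hvector}~(b) shows that the rational functions
$\phi_\alpha:=s_\alpha/\sigma$ do not depend on $\sigma$. Since
$v\notin U$, one of them is not constant, and so has a pole along a
prime divisor of $\tilde X$. But $\phi_\alpha\sigma$ is a regular
section for every $\sigma\in J$. Hence every $\sigma\in J$ vanishes on
that prime divisor, and we take for $Z$ its image in $X$.

(b): Choose non-zero sections $\sigma_1,\dots,\sigma_t\in\Gamma_0$ such
that no two of their divisors on $\tilde X$ have a common component.
Put
\[
 W_\nu:=\{w\in V_x\mid\sigma_\nu w\in U\Gamma_0\}\supset U .
\]
Then $\gamma_1\geq\dim_kV_x/W_\nu$ for each $\nu$. As
$\dim_kV_x/U=e-1$, it suffices to show that the sum of the $t$
subspaces $W_\nu/U$ of $V_x/U$ is direct.

So let $w_\nu\in W_\nu$ with $\sum w_\nu\in U$. Changing $w_1$ by an
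element of $U$, we may assume $\sum w_\nu=0$. Write
$\sigma_\nu w_\nu=\sum_\alpha s_{\nu\alpha}u_\alpha$ with
$s_{\nu\alpha}\in\Gamma_0$. Then
\[
 \sum_\alpha\Bigl(\sum_\nu\frac{s_{\nu\alpha}}{\sigma_\nu}\Bigr)u_\alpha=0 .
\]
After multiplication by $\sigma_1\cdots\sigma_t$ the coefficients lie
in $H^0(tlA)$, and $tl\leq m/2$. By Corollary~\ref{hvector}~(b) we get
$\sum_\nu s_{\nu\alpha}/\sigma_\nu=0$ for each $\alpha$. No two
summands have a common polar divisor on $\tilde X$. So none of them has
a pole, and all of them are constant. This means that $w_\nu\in U$ for
all $\nu$.
\end{proof}

Statement (b) gives all but a small fraction of the codimension. We
recover the rest in the next degree, by duality.

\begin{lemma}\label{tau}
There are sections $\tau_1,\dots,\tau_{t/2}\in\Gamma_1=H^0(L+H)$ such
that the map
\[
 (\tau_1,\dots,\tau_{t/2}):H^n(-nH)\to H^n(L+H-nH)^{\oplus t/2}
\]
is injective.
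\end{lemma}

\begin{proof}
The group of numerical classes of divisors is finitely generated. So
there is a divisor $B$ for which the class of $L+H-4nB$ lies in a fixed
finite set. Put $B_1=\dots=B_{4n-1}:=B$ and $B_{4n}:=L+H-(4n-1)B$. Up
to elements of a fixed finite subset of $N^1(X)_{\mathbb R}$, the
classes of $B_\nu$ and of $H-L-nB_\nu$ are
\[
 \frac{L+H}{4n}\qquad\text{and}\qquad\frac{3H-5L}{4}.
\]
As $l\leq m/4$ and $m$ is large, the divisors $B_\nu$ and $H-L-nB_\nu$
are positive.

Put $M_\nu:=nH-B_1-\dots-B_\nu$ for $0\leq\nu\leq4n$. For $\nu\geq1$
choose $n+1$ sections of $B_\nu$ without common zero. Their Koszul
complex is locally split exact, so it remains exact after tensoring
with $\omega(M_{\nu-1})$. For $1\leq p\leq n$ the divisor
\[
 M_\nu-pB_\nu=(H-L-nB_\nu)+(n-2)H+(n-p)B_\nu+\sum_{\mu>\nu}B_\mu
\]
is positive, whence $H^p(\omega(M_\nu-pB_\nu))=0$. Therefore the chosen
sections define a surjection
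$H^0(\omega(M_\nu))^{\oplus(n+1)}\to H^0(\omega(M_{\nu-1}))$. Composing
these $4n$ maps we get a surjection
\[
 H^0(\omega((n-1)H-L))^{\oplus(n+1)^{4n}}\to H^0(\omega(nH)),
\]
given by $(n+1)^{4n}=t/2$ sections of $L+H$. Its dual is the required
map.
\end{proof}

\begin{proposition}\label{second}
We have $\gamma_2\geq2e/t+O(\eta)$.
\end{proposition}

\begin{proof}
We use Lemma~\ref{koszul}~(b) for $D=H$ and $D'=L+2H$. Let $W$ be the
image of $V_x/U\subset G(H)$ in $\bar G(H)$ and put
$W':=\partial^{-1}(W)\subset N(H)\subset H^n(-nH)$. Then
$\dim_kW'=e+O(\eta)$. By Lemma~\ref{tau} there is a section
$\tau\in\Gamma_1$ with
\[
 \dim_k\tau W'\geq\frac2t\dim_kW' .
\]
Now $\tau W'\subset N(L+2H)$ and $\partial(\tau W')\subset\tau W$, so
that $\dim_k\tau W\geq2e/t+O(\eta)$. Finally, $\tau W$ is contained in
the image of $V_x\Gamma_1$ in the quotient $\bar G(L+2H)$ of $G(L+2H)$.
\end{proof}

\section{The Eisenbud--Goto Inequality}\label{S6}

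We can now prove the main result in its most precise form.

\begin{theorem}\label{main}
Let $X$, $A$, $\|\cdot\|$ and $\delta$ be as in Notation~\ref{not},
with $n=\dim X\geq2$. Then there are $\varepsilon>0$ and $m_0$ with the
following property. Let $m\geq m_0$ and let $H$ be a divisor such that
\[
 H-mA\ \text{is nef}\qquad\text{and}\qquad
 \|H\|^\delta\leq\varepsilon m^{n-1}.
\]
Then every very ample subspace $V\subset H^0(H)$ satisfies
\[
 \reg X_V\leq\deg X_V-\codim X_V-\varepsilon m^{n-1}.
\]
\end{theorem}

\begin{proof}
We shall choose $\varepsilon\leq1$, so that Convention~\ref{conv}
applies. Averaging the two inequalities of Proposition~\ref{first} with
the weights $1/t$ and $1-1/t$ gives
\[
 \gamma_1\geq\frac{l^{n-1}}{t\,(n-1)!}+\Bigl(1-\frac2t\Bigr)(e-1).
\]
This bound, the bound of Proposition~\ref{second} and the numbers $h_j$
are all independent of the point $x$. For $j\neq1,2$ we only use that
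$\gamma_j\geq0$. Taking the maximum over $x$ in \eqref{cj} for each $j$
and summing, we obtain
\[
 c_0+\dots+c_n\leq d-e-\frac{l^{n-1}}{t\,(n-1)!}+O(\eta).
\]
Recall that $t$ depends only on $n$ and that $l=\lfloor m/2t\rfloor$.
So, by Proposition~\ref{minors}, there are constants $\kappa,C>0$,
independent of $m$, $H$ and $V$, such that
\[
 \reg X_V\leq d-e-\kappa m^{n-1}+C\,\|H\|^\delta .
\]
It remains to take $\varepsilon:=\min\{1,\kappa/(C+1)\}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T1} and \ref{T2}]
The elements of norm one in $\mathcal C$ form a compact subset of the
ample cone. So there is a $\lambda>0$ such that $H-\lambda\|H\|A$ is
nef for all $H\in\mathcal C$. Put $m:=\lfloor\lambda\|H\|\rfloor$. The
degree $d=(H^n)$ is at most a constant multiple of $\|H\|^n$. Hence,
for large $d$, the number $m$ is at least a positive constant multiple
of $d^{1/n}$. As $\delta\leq n-2$, the hypotheses of
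Theorem~\ref{main} hold for large $d$, and the inequality of
Theorem~\ref{T2} follows. If $X$ has Picard number one, all ample
classes lie on one ray, which we take for $\mathcal C$.

For $n\geq2$, Theorem~\ref{T1} is the case in which $\mathcal C$ is the
ray spanned by $D$. For curves \eqref{EG} always holds \cite{GLP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Again we may assume $n\geq2$. Here $\delta=0$. Choose $m\geq m_0$ with
$\varepsilon m^{n-1}\geq1$, put $H_0:=mA$ and apply
Theorem~\ref{main}.
\end{proof}

We do not know whether the hypothesis on the non-Cohen--Macaulay locus
can be removed from Theorem~\ref{T3}.

\section{Examples}\label{S7}

Our first example shows that every variety has embeddings of
arbitrarily large degree whose regularity is close to the degree. It
gives the lower bound of Theorem~\ref{T4}; the upper bound follows from
Theorem~\ref{T2}.

\begin{example}\label{sharp}
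Let $m\geq3$ and let $g_1,\dots,g_n\in H^0((m-1)A)$ be general. By
Bertini's theorem their zero scheme $Z$ consists of $(m-1)^n(A^n)$
reduced points. Choose $a_0,a_1\in H^0(A)$ such that $a_0$ has no zero
on $Z$ and $a_1/a_0$ is injective on $Z$. Put
\[
 V':=\sum_{i=1}^ng_i\,H^0(A),\qquad
 V:=V'\oplus k\,a_0^m\oplus k\,a_0^{m-1}a_1\subset H^0(mA).
\]

To see that $V$ is very ample, we check that it maps onto
$H^0(\cO_T(mA))$ for each subscheme $T\subset X$ of length two. If
$T\cap Z=\emptyset$, some linear combination $g$ of the $g_i$ has no
zero on $T$, and the subspace $gH^0(A)$ suffices. If $T\subset Z$, the
two sections $a_0^m$ and $a_0^{m-1}a_1$ suffice. In the remaining case
$T\cap Z$ is a reduced point $z$. Then $V'$ maps onto the space of
sections on $T$ which vanish at $z$, while $a_0^m$ does not vanish at
$z$.

The subspace $V'$ has codimension two in $V$. So it defines a line in
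$\PP^r_k$, and this line meets $X_V$ exactly in $Z$. Some generator of
the ideal of $X_V$ does not vanish on the line, and its degree is at
least the number of points of $Z$. Hence
\[
 \reg X_V\geq(m-1)^n(A^n).
\]
For instance, if $n\geq2$ and $m$ is large, the largest regularity of
an isomorphic projection of the $m$-th Veronese embedding of $\PP^n_k$
lies between $m^n-nm^{n-1}$ and $m^n-\varepsilon m^{n-1}$, where
$\varepsilon>0$ is independent of $m$.
\end{example}

The next example shows that the lower bound on the degree in
Theorem~\ref{T2} is needed, and that it must depend on $X$.

\begin{example}
Let $Y\subset\PP^{r-1}_k$ be one of the varieties of \cite{MP} which
violate \eqref{EG}, and let $X\subset\PP^r_k$ be the cone over $Y$.
Then $X$ has the same degree, codimension and regularity as $Y$, and it
has Picard number one. So there are varieties of Picard number one and
of arbitrarily large degree which violate \eqref{EG}. By
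Theorem~\ref{T2}, each of them satisfies \eqref{EG} in all its
embeddings of sufficiently large degree.
\end{example}

Finally we compare Proposition~\ref{minors} with a case in which the
sharp bound is known.

\begin{example}
Let $X_V\subset\PP^r_k$ be a smooth rational curve of degree $d$ and
let $L$ be a point. Then $\dim_k\Gamma_0=2$ and $\dim_k\Gamma_1=d+2$.
Comparing orders of vanishing shows that
$\dim_kV_x\Gamma_0\geq\dim_kV_x+1=r+1$. So $c_0=1$ and $c_1\leq d-r$,
and Proposition~\ref{minors} gives $\reg X_V\leq d-r+5$. The sharp
bound of \cite{GLP} is $d-r+2$.
\end{example}

\end{document}
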